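\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\newword}[1]{\textit{#1}}
\newcommand{\rat}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A Rice Theorem for $nV$]{A Rice Theorem for the Brin-Thompson Groups~$nV$ and for Asynchronous Transducers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belk and Bleak proved that the Brin-Thompson group $nV$ has unsolvable torsion problem for $n\geq 2$. We prove that every nontrivial property of elements of $nV$ that is invariant under flow equivalence is undecidable, and that the same holds for invertible asynchronous transducers. The proof turns any program into an element of $nV$ whose first return map to a fixed half of the space is whichever element the program eventually prints. The return time can be prescribed too, provided it exceeds a polynomial in the length and running time of the program. As a consequence, one cannot decide whether the order of an element is odd, a square, or a power of two. We also show that no algorithm separates the pairs that generate a finite group from the pairs that generate all of~$nV$.
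\end{abstract}

\maketitle

\section{Introduction}

Given a finitely generated group of homeomorphisms, one can ask which dynamical properties of an element can be decided from a word in the generators. The most basic case is the \newword{torsion problem}, where the property is having finite order. For programs, Rice's theorem answers all such questions at once: no nontrivial property of the function computed by a program is decidable. We prove a theorem of this kind for the groups $nV$ of Brin~\cite{Brin}, which act on the product $X=C^n$ of $n$ copies of the Cantor set $C=\{0,1\}^\infty$.

In 2014, Belk and Bleak~\cite{BB} proved that the torsion problem for $nV$ is unsolvable when $n\geq 2$. They encoded complete reversible Turing machines as elements of $2V$ and applied a theorem of Kari and Ollinger~\cite{KO}. Further properties have been treated one at a time. Cassaigne, Ollinger, and Torres-Avil\'es~\cite{COT} showed that the existence of a periodic point is undecidable for these machines, and Gajardo, Ollinger, and Torres-Avil\'es~\cite{GOT1,GOT2} did the same for positive entropy, transitivity, and minimality. Barbieri, Kari, and Salo~\cite{BKS} found finitely generated groups of Turing machines with unsolvable torsion problem, and Salo~\cite{Salo1,Salo2} proved that conjugacy and topological conjugacy are undecidable in~$nV$.

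For $x\in X$, let $0x$ be the point obtained by prefixing $0$ to the first coordinate, so that $0X$ is the left half of~$X$. A homeomorphism $h$ of $X$ is a \newword{tower of height $N$ over $g$} if the sets $h^i(0X)$ with $0\leq i<N$ partition $X$ and
\[
h^N(0x)=0g(x)\qquad\text{for all }x\in X.
\]
Thus $h$ is a copy of $g$ slowed down by a factor of~$N$. We call a property \newword{tower invariant} if a tower over $g$ has it exactly when $g$ does. Finite order is tower invariant. So is every property invariant under \newword{flow equivalence}, that is, under homeomorphisms of mapping tori that preserve oriented flow lines. A property is \newword{nontrivial} if some but not all elements have it. An algorithm \newword{separates} two sets if it always halts, accepts every member of the first, and rejects every member of the second.

\begin{theorem}\label{thm:Rice}
For $n\geq 2$, every nontrivial tower invariant property of elements of $nV$ is undecidable. More precisely, for any $g_0,g_1\in nV$, no algorithm separates the towers over $g_0$ from the towers over~$g_1$.
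\end{theorem}

The theorem of Belk and Bleak follows by taking $g_0=1$ and $g_1$ of infinite order. We also recover the consequences for $2V$ of the results quoted from \cite{COT,GOT1,GOT2}, though not those results themselves, which concern the smaller class of Turing machines. Expansiveness and distortion are among the other cases (Corollary~\ref{cor:List}). The range $n\geq 2$ is sharp, since the torsion problem for $V=1V$ is solvable~\cite{BM}.

We deduce Theorem~\ref{thm:Rice} from an exact construction. Here $|e|$ denotes the length of the program~$e$.

\begin{theorem}\label{thm:Program}
For each $n\geq 2$ there are a constant $\kappa$ and a polynomial-time algorithm that converts any program $e$ into a word for an element $h_e\in nV$, with the following properties.
\begin{enumerate}
\item Suppose $e$ halts after $t$ steps and prints a word for an element $g\in nV$ together with a positive integer $N$ in binary. Then $h_e$ is a tower over~$g$. If $N\geq (t+|e|)^\kappa$, the height of this tower is exactly~$N$.
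\item If $e$ does not halt, then $h_e$ has no periodic points.
\end{enumerate}
\end{theorem}

Taking $g=1$, we obtain an element of order exactly $N$, whose word is written down before $N$ is known. In Section~\ref{sec:Orders} we use this to show that many sets of orders cannot be recognized, and we show that some lower bound on $N$ is necessary.

Moore~\cite{Moore} observed that maps of this type simulate computations along selected orbits, so that Rice's theorem applies to their basins of attraction. The difficulty in Theorem~\ref{thm:Program} is that \emph{every} orbit has to be controlled. We do this without the Kari--Ollinger theorem. We show that if a long word has a short description, then some tower over it has a short word, and we apply this fact to its own output. The use of self-reference follows G\'acs~\cite{Gacs} and Durand, Romashchenko, and Shen~\cite{DRS}, in the form that Marks, Nezhadi, and Yuen~\cite{MNY} call recursive compression. The short words combine reversible computation~\cite{Bennett} with Barrington's commutator trick~\cite{Barrington}. Birget~\cite{Birget} and Callard and Salo~\cite{CS} have previously used circuit techniques of this sort in~$2V$.

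Belk and Bleak also proved that periodicity is undecidable for asynchronous transducers, and Gillibert~\cite{Gil} and Bartholdi and Mitrofanov~\cite{BaMi} later proved it for synchronous ones. In the asynchronous setting we again obtain the general statement.

\begin{theorem}\label{thm:Transducers}
No nontrivial tower invariant property of rational homeomorphisms can be decided from an invertible asynchronous transducer.
\end{theorem}

The third theorem of~\cite{BB} is that finiteness is undecidable for groups generated by asynchronous transducers. Since $2V$ consists of rational homeomorphisms, the following result strengthens it.

\begin{theorem}\label{thm:Pairs}
For $n\geq 2$, no algorithm separates the pairs of elements of $nV$ that generate a finite group from the pairs that generate~$nV$.
\end{theorem}

Tower invariance cannot be replaced by conjugacy invariance in Theorem~\ref{thm:Rice}, since one can decide whether an element has a fixed point. We leave open whether a decidable conjugacy invariant can distinguish two elements that have no periodic points.

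\section{The Groups $nV$}

In this section we fix notation and choose a generating set. Throughout, $n\geq 2$ is fixed, constants may depend on~$n$, and maps compose from right to left.

A \newword{rectangle} is a set $\alpha_1C\times\cdots\times\alpha_nC$, where the $\alpha_i$ are finite binary strings. Its \newword{shape} is $(|\alpha_1|,\ldots,|\alpha_n|)$. Between any two rectangles there is a unique \newword{prefix replacement} $(\alpha_i\omega_i)_i\mapsto(\beta_i\omega_i)_i$.

\begin{definition}
A homeomorphism of $X$ belongs to $nV$ if $X$ can be partitioned into finitely many rectangles on each of which it is a prefix replacement.
\end{definition}

Brin proved that $nV$ is simple~\cite{Brin3}. Products and equality can be computed from tables of prefix replacements. Hence the word problem is solvable, and a word for a given table can be found by search~\cite[Section~3]{BB}.

The \newword{transposition} $(R\;R')$ of two disjoint rectangles exchanges them by prefix replacement and fixes all other points. By subdividing, we can write it as a product of transpositions of arbitrarily small rectangles. It follows that any conjugate of a transposition is a product of transpositions. By simplicity, $nV$ is therefore generated by the transpositions of rectangles of diameter less than any given bound. Note also that if $R_0,\ldots,R_m$ are pairwise disjoint, then $(R_0\;R_m)$ is a product of the transpositions $(R_{i-1}\;R_i)$.

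Let $V_i$ be the copy of Thompson's group $V$ acting on the $i$th coordinate. For $2\leq i\leq n$, let $b_i$ be the \newword{baker's map} that moves the first digit of coordinate $1$ to the front of coordinate~$i$. We write $b=b_2$ and $b_1=1$.

\begin{proposition}\label{prop:Generators}
The subgroups $V_i$ and the elements $b_i$ generate $nV$.
\end{proposition}
\begin{proof}
Let $R$ and $R'$ be disjoint rectangles, and suppose first that their shapes agree outside coordinate~$i$. The element $b_ib_j^{-1}$ moves one digit from coordinate $j$ to coordinate~$i$. Hence some product $u$ of these elements maps $R$ and $R'$, by prefix replacements, to rectangles that are restricted only in coordinate~$i$. Then $u(R\;R')u^{-1}\in V_i$.

Now let $R$ and $R'$ be any sufficiently small disjoint rectangles. Choose pairwise disjoint rectangles $R=R_0,R_1,\ldots,R_n=R'$, where $R_i$ has the shape of $R'$ in the first $i$ coordinates and the shape of $R$ in the others. The first case applies to each $(R_{i-1}\;R_i)$, so $(R\;R')$ is a product of the proposed generators.
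\end{proof}

Let $\Sigma$ consist of the $b_i^{\pm1}$ together with a finite symmetric generating set for each~$V_i$. From now on, a \newword{word} is a word over~$\Sigma$.

For a finite string $\alpha$, let $\alpha x$ be the result of prefixing $\alpha$ to the first coordinate of~$x$. We abbreviate $(\alpha X\;\beta X)$ to $(\alpha\;\beta)$, and we put $\sigma=(0\;1)$. Define $z\in V_1$ by
\[
z(0x)=00x,\qquad z(10x)=01x,\qquad z(11x)=1x.
\]
For homeomorphisms $g,g'$ of $X$, let $g\oplus g'$ send $0x$ to $0g(x)$ and $1x$ to $1g'(x)$, and let $\iota(g)=g\oplus 1$. Then
\begin{equation}\label{eq:iota}
g\oplus g'=\iota(g)\,\sigma\,\iota(g')\,\sigma
\qquad\text{and}\qquad
\iota(\iota(g))=z\,\iota(g)\,z^{-1}.
\end{equation}
The map $\iota$ is a homomorphism that takes $nV$ into itself. Thus a word for $\iota(g)$ is obtained from a word for $g$ by substituting a fixed word for each letter.

\section{Towers}

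This section describes some operations on towers. The first proposition applies to arbitrary homeomorphisms of~$X$.

\begin{proposition}\label{prop:Operations}
For any $g$, the map $\sigma\iota(g)$ is a tower of height $2$ over~$g$. Moreover, let $h$ be a tower of height $N$ over~$g$.
\begin{enumerate}
\item If $g$ is a tower of height $N'$ over $f$, then $z^{-1}hz$ is a tower of height $NN'$ over~$f$.
\item If $h'$ is a tower of height $N'$ over $g'$, then
\[
h*h'=z^{-1}\,(00\;10)\,(h\oplus h')\,z
\]
is a tower of height $N+N'$ over $g'g$.
\item For any $u$, the map $\iota(u)h\iota(u)^{-1}$ is a tower of height $N$ over $ugu^{-1}$.
\item The map $z^{-1}\rho\,\iota(h)z$ is a tower over $g$ of height $2N$ when $\rho=\sigma$, and of height $N+1$ when $\rho=(00\;1)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first assertion and (3) are immediate. For the others, note that if $k$ satisfies the definition of a tower with the prefix $00$ in place of $0$, then $z^{-1}kz$ is a tower.

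In (1), the sets $h^{Nj+i}(00X)=h^i\bigl(0g^j(0X)\bigr)$ with $0\leq i<N$ and $0\leq j<N'$ partition~$X$, and $h^{NN'}(00x)=00f(x)$.

In (2), the map $(00\;10)(h\oplus h')$ carries $00x$ through the points $0h^i(0x)$ for $0\leq i<N$, then through the points $1(h')^j(0g(x))$ for $0\leq j<N'$, and then to $00g'g(x)$. As $x$ varies, the first $N$ stages partition $0X$ and the next $N'$ stages partition~$1X$.

In (4), the case $\rho=\sigma$ follows from the first assertion and~(1). The map $(00\;1)\iota(h)$ carries $00x$ through the points $0h^i(0x)$ for $0\leq i<N$, then to $1g(x)$, and then to $00g(x)$, which gives the other case.
\end{proof}

\begin{proposition}\label{prop:ShortTower}
Given a word for $g\in nV$ and an integer $L\geq 2$ in binary, one can compute in polynomial time a word for a tower of height $L$ over~$g$.
\end{proposition}
\begin{proof}
Starting from $h=\sigma\iota(g)$, we reach height $L$ by $O(\log L)$ applications of Proposition~\ref{prop:Operations}(4). We keep words for both $h$ and~$\iota(h)$. If $h'=z^{-1}\rho\,\iota(h)z$, then \eqref{eq:iota} gives
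\[
\iota(h')=\iota(z^{-1}\rho)\,z\,\iota(h)\,z^{-1}\,\iota(z).
\]
So at each step, both new words are obtained by adding boundedly many letters to the word for~$\iota(h)$.
\end{proof}

\section{Computation in $nV$}

Our aim in this section is to find a short word for a tower over the output of a program, without running the program.

\begin{definition}
A \newword{compressed word} is a list of definitions of words $w_1,\ldots,w_r$, each of which is empty, a letter of $\Sigma$, or a concatenation of two earlier words. It denotes $w_r$, and its \newword{length} is the length of~$w_r$.
\end{definition}

These lists are also known as straight-line programs. Running times are measured against the size of the list, which can be logarithmic in the length. In polynomial time one can form products, inverses, images under $\iota$, and powers with binary exponents. By computing the lengths of the $w_j$ and descending through the list, one can also find the letter in any given position in polynomial time.

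For $T\subseteq\{0,1\}^k$ and $g\in nV$, let $g^T\in nV$ send $\alpha x$ to $\alpha g(x)$ for $\alpha\in T$ and fix all other points. We write $g^{[k]}$ when $T=\{0,1\}^k$. We regard a permutation $U$ of $\{0,1\}^k$ as the element $\alpha x\mapsto U(\alpha)x$ of~$V_1$. The map $g\mapsto g^T$ is a homomorphism, and for $S,T\subseteq\{0,1\}^k$ we have
\begin{equation}\label{eq:control}
[f^S,g^T]=[f,g]^{S\cap T},\quad
U^{-1}g^TU=g^{U^{-1}(T)},\quad
f^{[k]}g^T(f^{[k]})^{-1}=(fgf^{-1})^T.
\end{equation}
If every string in $T$ begins with $0$, then also
\begin{equation}\label{eq:scratch}
z^mg^Tz^{-m}=g^{0^mT}\qquad(m\geq 0).
\end{equation}
This identity will supply $m$ blank digits of scratch space.

Let $\eta=(01\;10)$. Then $b^{-j}\eta b^j$ exchanges digits $j+1$ and $j+2$ of the first coordinate. Multiplying these exchanges shows that
\[
\phi_i=(\eta b^{-1})^{i-1}b^{i-1}
\]
moves digit $i$ to the front. For the generators we therefore have
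\begin{equation}\label{eq:diagonal}
\gamma^{[k]}=b^{-k}\gamma b^k\;\;(\gamma\in V_1),\qquad
\gamma^{[k]}=\gamma\;\;(\gamma\in V_i),\qquad
b_i^{[k]}=b_i\phi_{k+1},
\end{equation}
where $i\geq 2$. So for each fixed $f\in nV$ we can write down a word of length $O(k)$ for~$f^{[k]}$.

A \newword{gate} applies a fixed permutation of $\{0,1\}^r$ to $r$ chosen digits of the first coordinate. It is the conjugate of a fixed element by a product of $r$ elements~$\phi_i$. If the chosen positions are at most $M$, then the gate has a compressed word of length $O(M)$, computable in time polynomial in~$\log M$. If $u$ is a gate, then $b^{-\delta}ub^{\delta}$ is its translate by $\delta$ positions. Applying the translates of $u$ by $0,\delta,\ldots,(J-1)\delta$, in this order, gives the element
\begin{equation}\label{eq:sweep}
b^{-J\delta}(b^{\delta}u)^J.
\end{equation}

Our Turing machines are deterministic and have one tape, and they need not be reversible. The head starts on the first input symbol, in cell~$0$. A machine accepts by halting on cell $0$ in an accepting state, and a halted configuration never changes.

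\begin{proposition}\label{prop:Predicate}
Fix a Turing machine $\M$ and a generator $\gamma\in\Sigma$. Given a binary string $p$, an integer $k\geq 1$ in unary, and an integer $\tau\geq |p|+k+1$ in binary, let $T$ be the set of $\alpha\in\{0,1\}^k$ that begin with $0$ and for which $\M$ accepts $p\#\alpha$ within $\tau$ steps. Then one can compute in polynomial time a compressed word of length $O(\tau^4)$ for~$\gamma^T$.
\end{proposition}
\begin{proof}
Encode the content of a cell, including the state if the head is there, by a block of $\delta$ digits, where $\delta$ depends only on~$\M$. We choose the code so that a blank cell without the head is $0^\delta$, so that the first digit is $1$ exactly when the head is present in an accepting state, and so that the codes for the symbols $0$ and $1$ without the head differ in just one digit. The next content of a cell is a function $F$ of the present contents of that cell and its two neighbors. Extend $F$ arbitrarily to all triples of blocks.

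Consider the $s=2\tau+3$ cells numbered $-\tau-1,\ldots,\tau+1$. List their contents at times $0,1,\ldots,\tau$, one row after another, as $c_1,\ldots,c_{s(\tau+1)}$, and put $c_0=0^\delta$. The two end cells of each row, and all cells beyond them, are blank and do not carry the head. Hence
\[
c_j=F(c_{j-s-1},c_{j-s},c_{j-s+1})\qquad\text{for }s<j\leq s(\tau+1).
\]
Let $m=\delta(s(\tau+1)+1)$, and divide the first $m$ digits of a string into blocks numbered $0,\ldots,s(\tau+1)$. Define a permutation $U$ of $\{0,1\}^{m+k}$ in three stages.
\begin{enumerate}
\item Apply $O(|p|+k)$ gates, each of which flips a digit or adds one of the last $k$ digits to an earlier digit modulo~$2$. Choose them so that, on any input $0^m\alpha$, they write the initial row for $p\#\alpha$ in blocks $1,\ldots,s$.
\item For $j=s+1,\ldots,s(\tau+1)$ in turn, add to block $j$, digit by digit modulo~$2$, the value of $F$ on blocks $j-s-1$, $j-s$, and $j-s+1$.
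\item Move to the front the first digit of the block for cell $0$ at time~$\tau$.
\end{enumerate}
Then $U(0^m\alpha)$ begins with $1$ if and only if $\M$ accepts $p\#\alpha$ within $\tau$ steps. The second stage has the form~\eqref{eq:sweep}, so a compressed word for $U$ can be computed in polynomial time. Its length is $O(\tau^4)$, since there are $O(\tau^2)$ gates and $m+k=O(\tau^2)$.

Fix $v_1,v_2\in V_2$ with $v=[v_1,v_2]\neq 1$. Let $A$ and $B$ be the sets of strings of length $m+k$ that begin with $0^{m+1}$ and with $1$, respectively. Then $A\cap U^{-1}(B)=0^mT$. Since $v_1$ and $v_2$ act only on the second coordinate, we have $v_1^A=z^m\iota(v_1)z^{-m}$ and $v_2^B=1\oplus v_2$. By \eqref{eq:control} and~\eqref{eq:scratch},
\[
v^T=z^{-m}\,\bigl[\,z^m\iota(v_1)z^{-m},\;U^{-1}(1\oplus v_2)U\,\bigr]\,z^m.
\]
Finally, $nV$ is simple, so there is a fixed expression $\gamma=\prod_i f_iv^{\pm1}f_i^{-1}$. Then
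\[
\gamma^T=\prod_i f_i^{[k]}\,(v^T)^{\pm1}\,(f_i^{[k]})^{-1},
\]
and \eqref{eq:diagonal} completes the proof.
\end{proof}

Fix a universal Turing machine with polynomial overhead. A \newword{program} is a nonempty binary input to this machine, and its running time, which is at least~$1$, is measured on this machine. From a description $q$ of a Turing machine and an input $y$, one can write down in polynomial time a program $\langle q,y\rangle$ that simulates $q$ on~$y$.

\begin{proposition}\label{prop:Compression}
There are an integer $c\geq 1$ and a polynomial-time algorithm which, given a program $p$, an integer $k\geq 1$ in unary, an integer $\tau\geq |p|+k+1$ in binary, and $\eps\in\{0,1\}$, produces a compressed word $K(p,k,\tau,\eps)$ with the following properties.
\begin{enumerate}
\item Its length is at most $\tau^c$, whatever $p$ does.
\item If $p$ halts within $\tau$ steps and prints a compressed word of length at most $2^{k-1}$ for an element $g$, then $K(p,k,\tau,\eps)$ represents a tower of height $2^k+\eps$ over~$g$.
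\end{enumerate}
\end{proposition}
\begin{proof}
We use the first $k$ digits as a clock. Identify $\{0,1\}^k$ with $\{0,\ldots,2^k-1\}$, writing the least significant digit first, so that the even numbers are the strings beginning with~$0$.

For $\gamma\in\Sigma$, let $\M_\gamma$ be the following machine. On input $p\#\alpha$ it runs~$p$. It accepts if the output is a compressed word denoting $\gamma_{\ell-1}\cdots\gamma_1\gamma_0$, and $\alpha=2i$ for some $i<\ell$ with $\gamma_i=\gamma$. Letters of a compressed word can be found in polynomial time, so there is an integer $c'\geq 1$ such that every $\M_\gamma$ halts within $\tau^{c'}$ steps whenever $p$ halts within $\tau$ steps. Apply Proposition~\ref{prop:Predicate} to $\M_\gamma$ with time bound $\tau^{c'}$, obtaining a set $T_\gamma$ and a compressed word for~$\gamma^{T_\gamma}$. The sets $T_\gamma$ are pairwise disjoint.

Let $\sigma_0=\sigma$, and let $\sigma_j=z^{j-1}\iota(\sigma)z^{1-j}$ for $j\geq 1$. Thus $\sigma_j$ flips digit $j+1$ when the first $j$ digits are zero, and $\sigma_{k-1}\cdots\sigma_0$ adds $1$ to the clock modulo~$2^k$. Put
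\[
h=\sigma_{k-1}\cdots\sigma_1\sigma_0\prod_{\gamma\in\Sigma}\gamma^{T_\gamma}.
\]
Under the hypothesis of (2), $h$ sends $\alpha x$ to $(\alpha+1)\gamma_i(x)$ if $\alpha=2i$ with $i<\ell$, and to $(\alpha+1)x$ otherwise. The first $2^k$ images of $0^kX$ therefore partition~$X$. Since $\ell\leq 2^{k-1}$, we also have $h^{2^k}(0^kx)=0^kg(x)$. Hence $z^{1-k}hz^{k-1}$ is a tower of height $2^k$ over~$g$.

We take the resulting compressed word for this element as $K(p,k,\tau,0)$. The formula of Proposition~\ref{prop:Operations}(4) with $\rho=(00\;1)$ then gives $K(p,k,\tau,1)$. Neither construction runs $p$, and both have length $O(\tau^{4c'})$. Since $\tau\geq 2$, this proves~(1).
\end{proof}

\section{Self-Simulation}

We now prove Theorems~\ref{thm:Program} and~\ref{thm:Rice}. We build a sequence of programs, each of which watches $e$ for longer than the one before. A program that sees $e$ halt prints a tower over the output of~$e$. Otherwise it prints a conjugate of a tower over whatever the next program prints. The heights multiply, so to obtain an arbitrary height we run the construction twice, with coprime factors, and add the results.

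\begin{proof}[Proof of Theorem~\ref{thm:Program}]
For positive integers $a$ and $d$, to be chosen below, put
\[
\theta_j=2^{a2^j},\qquad k_j=3cd\log_2\theta_j,\qquad P_{j,\eps}=\prod_{i=1}^j\bigl(2^{k_i}+\eps\bigr),
\]
where $j\geq 0$ and $\eps\in\{0,1\}$. Note that $\theta_{j+1}=\theta_j^2$, that $P_{j,0}$ is a power of two, and that $P_{j,1}$ is odd.

Let $\A$ be a Turing machine that acts as follows on input $(q,e,d,a,\eps,j)$, where $q$ describes a Turing machine and the numbers are in unary. It first runs $e$ for $\theta_j$ steps, and then takes one of two branches.
\begin{enumerate}
\item[(A)] Suppose $e$ has halted and printed a word for $g$ and a positive integer~$N$. If $N\geq 4P_{j,0}P_{j,1}$, then $\A$ finds the unique $L_1$ with $2\leq L_1\leq P_{j,0}+1$ and $P_{j,1}L_1\equiv N\pmod{P_{j,0}}$, and defines $L_0$ by
\begin{equation}\label{eq:N}
N=P_{j,0}L_0+P_{j,1}L_1.
\end{equation}
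Here $L_0\geq 2$, since $P_{j,1}L_1\leq 2P_{j,0}P_{j,1}$. If $N$ is smaller, it sets $L_0=L_1=2$. Using Proposition~\ref{prop:ShortTower}, it prints a compressed word for a tower of height $L_0$ over $g$ if $\eps=0$, and for a tower of height $L_1$ over the identity if $\eps=1$.
\item[(B)] Otherwise, $\A$ writes down the program $p'=\langle q,(q,e,d,a,\eps,j+1)\rangle$ and prints the compressed word
\[
z^{-1}\,K(p',k_{j+1},\theta_{j+1}^d,\eps)\,z.
\]
If the inequality required in Proposition~\ref{prop:Compression} fails, it prints the empty word instead.
\end{enumerate}
The machine $\A$ never runs~$p'$. It always halts, in time polynomial in $|q|+|e|+d+\theta_j$.

Now let $q$ be the description of $\A$ itself, and put
\[
p_{j,\eps}=\langle q,(q,e,d,a,\eps,j)\rangle.
\]
There is an integer $c_1\geq 1$ such that $(|e|+d+\theta_j)^{c_1}$ bounds $|p_{j,\eps}|$, the running time of $p_{j,\eps}$, and the length of any word it prints in branch~(A). Since $d$ and $a$ are only inputs to $\A$, this integer is independent of $e,d,a,\eps$, and~$j$. We may therefore fix $d=2c_1+1$.

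Let $a$ be least with $\theta_0\geq\max(|e|+d,\Theta)$, where $\Theta$ is a large constant. Then
\[
(|e|+d+\theta_j)^{c_1}\leq(2\theta_j)^{c_1}\leq\theta_j^{d-1}.
\]
A word printed by $p_{j,\eps}$ in branch (B) has length at most $\theta_{j+1}^{cd}+O(1)=\theta_j^{2cd}+O(1)$, whereas $2^{k_j-1}=\theta_j^{3cd}/2$. So if $\Theta$ is large enough, independently of $e$, the following hold for all $j$ and $\eps$:
\begin{itemize}
\item $|p_{j,\eps}|+k_j+1\leq\theta_j^d$;
\item $p_{j,\eps}$ halts within $\theta_j^d$ steps;
\item $p_{j,\eps}$ prints a compressed word of length at most $2^{k_j-1}$.
\end{itemize}
Let $f_{j,\eps}\in nV$ be the element printed by $p_{j,\eps}$. These three facts for $j+1$ are the hypotheses of Proposition~\ref{prop:Compression}. Hence, whenever $p_{j,\eps}$ takes branch~(B),
\begin{equation}\label{eq:step}
zf_{j,\eps}z^{-1}\text{ is a tower of height }2^{k_{j+1}}+\eps\text{ over }f_{j+1,\eps}.
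\end{equation}
Define $h_e=f_{0,0}*f_{0,1}$ by the formula in Proposition~\ref{prop:Operations}(2). Since $\theta_0=O(|e|)$, we can run $p_{0,0}$ and $p_{0,1}$, expand their outputs, and write down an ordinary word for $h_e$ in time polynomial in~$|e|$.

Suppose $e$ prints $g$ and $N$ after $t$ steps, and let $J$ be least with $\theta_J\geq t$. Then $p_{J,\eps}$ takes branch (A), and the earlier programs take branch~(B). Applying \eqref{eq:step} and Proposition~\ref{prop:Operations}(1) for $j=J-1,\ldots,0$, we find that $f_{0,0}$ is a tower of height $P_{J,0}L_0$ over $g$, and that $f_{0,1}$ is a tower of height $P_{J,1}L_1$ over the identity. Thus $h_e$ is a tower over~$g$. By~\eqref{eq:N}, its height is $N$ provided that $N\geq 4P_{J,0}P_{J,1}$. Now
\[
P_{J,\eps}\leq\prod_{i=1}^J\theta_i^{3cd+1}\leq\theta_J^{6cd+2}
\qquad\text{and}\qquad
\theta_J\leq\max(\theta_0,t^2).
\]
Since $\theta_0=O(|e|)$ and $t+|e|\geq 2$, we get $4P_{J,0}P_{J,1}\leq(t+|e|)^\kappa$ for a constant~$\kappa$. This proves~(1).

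Suppose instead that $e$ does not halt, so that \eqref{eq:step} holds for all~$j$. A periodic orbit of $f_{j,\eps}$ would give a strictly shorter periodic orbit of $f_{j+1,\eps}$. By infinite descent, $f_{0,\eps}$ has no periodic points. Similarly, suppose that a point of $0X$ returns to $0X$ after $m>0$ steps of~$f_{j,\eps}$. Then a point of $00X$ returns to $00X$ after $m$ steps of $zf_{j,\eps}z^{-1}$, so a point of $0X$ returns to $0X$ after $m/(2^{k_{j+1}}+\eps)$ steps of~$f_{j+1,\eps}$. By descent again, no point of $0X$ returns to $0X$ under~$f_{0,\eps}$.

It follows that no point of $00X\cup 10X$ returns to this set under the map $zh_ez^{-1}=(00\;10)(f_{0,0}\oplus f_{0,1})$. A periodic orbit of this map would have to avoid the set, and would then be a periodic orbit of $f_{0,0}\oplus f_{0,1}$. There are none, which proves~(2).
\end{proof}

We shall use the classical fact that no algorithm separates the programs that print $0$ from the programs that print~$1$.

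\begin{proof}[Proof of Theorem~\ref{thm:Rice}]
Given $e$, let $e'$ be a program that runs $e$ and, if the output is $i\in\{0,1\}$, prints a fixed word for $g_i$ together with the integer~$1$. Then $h_{e'}$ is a tower over $g_i$ whenever $e$ prints~$i$. An algorithm separating the two sets of towers would therefore separate the two sets of programs. For the first assertion, choose $g_0$ with the given property and $g_1$ without it.
\end{proof}

Recall that $g\in nV$ is \newword{distorted} if it has infinite order and the word length of $g^m$ is~$o(m)$.

\begin{corollary}\label{cor:List}
For $n\geq 2$, each of the following properties of an element of $nV$ is undecidable: having finite order, having a dense orbit, having zero entropy, being equicontinuous, being expansive, being topologically conjugate to a shift of finite type, having a periodic point, and being distorted. Minimality is undecidable in~$2V$.
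\end{corollary}
\begin{proof}
A tower of height $N$ over $g$ is conjugate to the map of $\{0,\ldots,N-1\}\times X$ that sends $(i,x)$ to $(i+1,x)$ for $i<N-1$ and $(N-1,x)$ to $(0,g(x))$. It is standard that this construction preserves and reflects each listed property other than distortion. The first six distinguish the identity from $b_2\cdots b_n$, which is conjugate to the full shift on $2^{n-1}$ symbols. An element without periodic points is given by Theorem~\ref{thm:Program}(2). The minimal Turing machine of~\cite{COT} gives a minimal element of $2V$ by~\cite[Section~4]{BB}.

Callard and Salo~\cite{CS} proved that $nV$ has a distorted element~$g$. If $h\in nV$ is a tower of height $N$ over $g$, then $u\mapsto\prod_{i=0}^{N-1}h^i\iota(u)h^{-i}$ is an injective endomorphism of $nV$ taking $g$ to~$h^N$. Hence $h$ is distorted. Towers over the identity are not, so Theorem~\ref{thm:Rice} applies.
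\end{proof}

\section{Transducers}

In this section we prove Theorem~\ref{thm:Transducers}. An \newword{asynchronous transducer} is a finite automaton that reads a sequence one digit at a time and writes a finite string after each digit. The homeomorphisms of $\{0,1\}^\infty$ defined by transducers form the \newword{rational group}~$\rat$, and a transducer for a product can be computed from transducers for the factors~\cite{GNS}. We work with the binary alphabet.

Take $n=2$, and identify $\{0,1\}^\infty$ with $X=C^2$ by splitting a sequence into its odd and even digits. This gives a meaning to towers in~$\rat$. We need the following known facts.
\begin{itemize}
\item Under this identification, $2V$ is a subgroup of~$\rat$ \cite[Section~5]{BB}.
\item The group $\rat$ is simple. It is also \newword{full}, meaning that it contains every homeomorphism that agrees near each point with some element of~$\rat$~\cite{BHM}.
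\end{itemize}
The map $x\mapsto 0x$ agrees with $z$ on $0X$ and with $(1\;01)$ on~$1X$. By fullness, $\iota(u)\in\rat$ for every $u\in\rat$.

\begin{proposition}\label{prop:Rational}
Let $g_0,g_1\in\rat$. From a program $e$ one can compute a transducer for an element of $\rat$ that is a tower over $g_i$ whenever $e$ prints $i\in\{0,1\}$.
\end{proposition}
\begin{proof}
Since $\rat$ is simple and $\sigma$ is an involution, we can fix $u_1,\ldots,u_r\in\rat$ with
\[
g_1=(u_r\sigma u_r^{-1})\cdots(u_1\sigma u_1^{-1})\,g_0.
\]
As in the proof of Theorem~\ref{thm:Rice}, compute $h\in 2V$ that is a tower over $\sigma^i$ whenever $e$ prints~$i$. Put $h_0=\sigma\iota(g_0)$ and $h_j=\iota(u_j)h\iota(u_j)^{-1}$ for $1\leq j\leq r$. If $e$ prints $i$, then Proposition~\ref{prop:Operations} shows that $(\cdots(h_0*h_1)*\cdots)*h_r$ is a tower over
\[
(u_r\sigma^iu_r^{-1})\cdots(u_1\sigma^iu_1^{-1})\,g_0=g_i.
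\]
By \eqref{eq:iota}, this iterated $*$-product expands into a product of fixed elements of $\rat$ and elements $\iota^m(h)\in 2V$, in a pattern that does not depend on~$e$. We have words for the latter, so we obtain the required transducer by composing transducers from a fixed finite list.
\end{proof}

Given a nontrivial tower invariant property, choose $g_0\in\rat$ with the property and $g_1\in\rat$ without it. By Proposition~\ref{prop:Rational}, an algorithm deciding the property would separate the programs that print $0$ from those that print~$1$. This proves Theorem~\ref{thm:Transducers}.

\section{Orders and Subgroups}\label{sec:Orders}

We finish by returning to torsion, first for elements and then for subgroups.

\begin{definition}
A set $P$ of positive integers is \newword{quickly sampled} if some algorithm, given $m$ in binary, prints an element $N\geq m$ of $P$ in time polynomial in~$\log N$.
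\end{definition}

Examples include the squares, the powers of two, the factorials, and every infinite arithmetic progression. The primes are not known to be quickly sampled, and we do not settle that case.

\begin{theorem}\label{thm:Orders}
If $P$ is quickly sampled and $n\geq 2$, then it is undecidable whether the order of an element of $nV$ belongs to~$P$.
\end{theorem}
\begin{proof}
Let $m_0$ be a large constant. Given $e$, let $e'$ be a program that runs~$e$. If $e$ halts after $t$ steps, then $e'$ samples $N\in P$ with $N\geq m_02^{t+|e|}$, and prints the empty word and~$N$. In that case the length of $e'$ and its running time $t'$ are bounded by a polynomial in $\log N$ that depends on neither $e$ nor~$m_0$. We can therefore fix $m_0$ so that $N\geq(t'+|e'|)^\kappa$ always holds. By Theorem~\ref{thm:Program}, the element $h_{e'}$ has order $N\in P$ if $e$ halts, and has infinite order otherwise.
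\end{proof}

One might expect the same conclusion for every infinite set~$P$. This is false, by an incompressibility argument of the kind used by Hoyrup~\cite{Hoyrup}.

\begin{proposition}
There is a computable set $P$ of positive integers, of density one, for which it is decidable whether the order of an element of $nV$ belongs to~$P$.
\end{proposition}
\begin{proof}
Let $P$ be the set of $N$ such that no word of length $\ell$ with $2^{2^\ell}<N$ represents an element of order~$N$. This set is computable, since the word problem is solvable. Counting words shows that it omits at most $(\log M)^{O(1)}$ integers up to~$M$. If a word of length $\ell$ has order in $P$, then that order is at most $2^{2^\ell}$, so only finitely many powers need to be checked.
\end{proof}

In particular, the lower bound on $N$ cannot be deleted from Theorem~\ref{thm:Program}. Without it, the proof of Theorem~\ref{thm:Orders} would apply to every infinite computable set.

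\begin{proof}[Proof of Theorem~\ref{thm:Pairs}]
Bleak, Elliott, and Hyde~\cite{BEH} proved that $nV$ is generated by two elements $u$ and $g$ of finite order. Fix $r\geq 2$ coprime to the order of~$u$. Given a program $e$, compute $h\in nV$ that is a tower over $g^i$ whenever $e$ prints $i\in\{0,1\}$. After taking the $*$-product with a fixed tower of height $r$ over the identity, we may assume that its height $N$ is then greater than~$r$.

Let $X_j=h^j(0X)$ and $Y_j=h^j(00X)$. We can check whether $X_0,\ldots,X_r$ are pairwise disjoint. If they are not, then $e$ prints neither $0$ nor $1$, and we output any pair. If they are, let $\pi\in nV$ act as $h$ on $Y_1,\ldots,Y_{r-1}$, as $h^{1-r}$ on $Y_r$, and as the identity elsewhere. We output the pair $(h,\iota(u)\pi)$. The elements $\iota(u)$ and $\pi$ have disjoint supports and coprime orders, so this pair generates
\[
H=\langle h,\iota(u),\pi\rangle.
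\]
It suffices to show that $H$ is finite if $e$ prints $0$, and that $H=nV$ if $e$ prints~$1$.

Suppose $e$ prints $0$, so that $h^N=1$. The sets $u^k(0X)$ generate a finite partition $\mathcal{Q}$ of $X$, whose members are permuted by~$u$. Consider the finitely many maps
\[
Q\to X,\qquad x\mapsto h^j\bigl(0u^k(x)\bigr)\qquad(Q\in\mathcal{Q},\;j,k\in\Z).
\]
Each $u^k(Q)$ lies in $0X$ or in $1X$, so composing on the left with $h$, $\iota(u)$, or $\pi$ permutes these maps. Their images cover $X$, so this action of $H$ is faithful, and $H$ is finite.

Suppose $e$ prints $1$. Then $H$ contains $h^{Nk}\iota(u)h^{-Nk}=\iota(g^kug^{-k})$ for every~$k\in\Z$. The elements $g^kug^{-k}$ generate a nontrivial normal subgroup of $\langle u,g\rangle=nV$, and hence all of~$nV$. Writing $G(W)$ for the group of elements of $nV$ supported in a clopen set $W$, we conclude that $H$ contains $\iota(nV)=G(X_0)$. By conjugation, $H$ contains $G(W)$ for each of the sets $W=X_j$ and $W=h^j\pi(X_1)$ with $0\leq j<N$.

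The set $\pi(X_1)=(X_1\setminus Y_1)\cup Y_2$ meets both $X_1$ and~$X_2$. So these sets $W$ form a cover of $X$ in which any two members are joined by a chain of overlapping members. Let $R$ and $R'$ be sufficiently small disjoint rectangles. Choosing rectangles in the overlaps along such a chain, we obtain pairwise disjoint rectangles $R=R_0,\ldots,R_m=R'$ such that consecutive ones lie in a common member of the cover. Then each $(R_{i-1}\;R_i)$ lies in $H$, and hence so does $(R\;R')$. These transpositions generate $nV$, so $H=nV$.
\end{proof}

\end{document}
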